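\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}

\title{Path Covers and $(1,2)$-TSP in the Semi-Streaming Model\\ Without a Matching Subroutine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alipour, Farokhnejad and M\"omke~\cite{AFM} proved that a deterministic semi-streaming algorithm can find a $(\frac23-\epsilon)$-approximate maximum path cover in $\poly(\frac1\epsilon)$ passes. Their proof, like the later ones of Alipour and Nowzari~\cite{AN}, rests on a streaming algorithm for $(1-\epsilon)$-approximate matching in general graphs. We give a short proof that uses no outside result. Our algorithm stores a set of disjoint paths and triangles and tries three local moves on each arriving edge. Its analysis consists of three elementary counts. It makes $\lceil 40/\epsilon\rceil$ passes and stores at most $n$ edges of an $n$-vertex graph.

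The same argument gives a $(\frac43+\epsilon)$-approximation for $(1,2)$-TSP. We also derive the Max-TSP bound of~\cite{AFM} in a few lines, in this case keeping their weighted matching subroutine.
\end{abstract}

\section{Introduction}

The Traveling Salesman Problem (TSP) asks for a cheapest Hamiltonian cycle in a complete weighted graph. When every weight is one or two, a tour is cheap exactly when it has many edges of weight one. The task is then essentially to pack many such edges into vertex-disjoint paths.

We study this task in the semi-streaming model of Feigenbaum et al.~\cite{FKMSZ}. An algorithm reads the edges of an $n$-vertex graph in an arbitrary order, may do so several times, and has $O(n\operatorname{polylog} n)$ bits of memory. Alipour, Farokhnejad and M\"omke~\cite{AFM} raised the approximation factor for path covers in this model from the $\frac12$ of Behnezhad et al.~\cite{BRRS} to $\frac23-\epsilon$. They compute a nearly maximum matching, contract it, and compute a second one.

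Their proof has two difficult parts. One is a bound on matchings in graphs with degrees $1$, $2$ and $4$, proved by a series of reductions and a charging scheme. The other is the matching algorithm of Fischer, Mitrovi\'c and Uitto~\cite{FMU}, which must find long augmenting paths in a non-bipartite graph from a stream. Alipour and Nowzari~\cite{AN} give shorter replacements for the first part, but still call a $(1-\epsilon)$-approximate matching algorithm.

\begin{framed}
\noindent\textbf{Question.} Does the factor $\frac23-\epsilon$ have a short proof that needs neither part?
\end{framed}

\textbf{Maximum Path Cover}:
A \emph{path cover} is the edge set of a family of vertex-disjoint paths, and a maximum path cover (MPC) is one with the most edges. We answer the question by proving the main theorem of~\cite{AFM}, their Result~1, from first principles and with smaller pass and memory bounds.

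\begin{framed}
\noindent\textbf{Result 1 (Formally as Theorem~\ref{main1}).}
A $(\frac23-\epsilon)$-approximate MPC can be found deterministically with $O(\frac1\epsilon)$ passes and $O(n)$ words of memory.
\end{framed}

\textbf{$(1,2)$-TSP}:
Our analysis compares the output with any subgraph of maximum degree two, so it applies directly to the weight-one edges of an optimal tour. This removes the last term from the factor $\frac43+\epsilon+\frac1n$ of~\cite{AFM}.

\begin{framed}
\noindent\textbf{Result 2 (Formally as Theorem~\ref{main2}).}
A $(\frac43+\epsilon)$-approximate tour for $(1,2)$-TSP can be found deterministically with $O(\frac1\epsilon)$ passes and $O(n)$ words of memory.
\end{framed}

\textbf{Max-TSP}:
Here the weights are nonnegative and a heaviest tour is wanted. The remaining result of~\cite{AFM} is the factor $(\frac7{12}-\frac3{4n})(1-\epsilon)$ for this problem. Alipour and Nowzari~\cite{AN} improved it to $\frac23-\epsilon$ using Rado's theorem on matroids. For completeness, Section~\ref{sec:max} shows that a crude analysis of their algorithm already gives the bound of~\cite{AFM}. This is the only proof in the paper that relies on a cited theorem.

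\subsection*{Further related work}

Alipour and Nowzari~\cite{AN} reach $\frac23-\epsilon$ for MPC with two edge-disjoint matchings, even with weights. With a third matching and the Tutte--Berge formula they reach $\frac57-\epsilon$ in unweighted graphs, a factor that we do not match. Their Appendix~B gives a short analysis of the original algorithm of~\cite{AFM}. (We know the appendices of~\cite{AN} only through their description in its main text.) The matching subroutine has also been improved, to $O(\epsilon^{-6})$ passes by Mitrovi\'c et al.~\cite{MMSS} and to $O(\epsilon^{-2})$ passes by Chen~\cite{Chen}.

Our method is closest to offline local search for $(1,2)$-TSP. Berman and Karpinski~\cite{BK} improve a set of paths and cycles by small changes, and count the removal of an isolated vertex as progress. Zhong~\cite{Zhong} showed that 3-Opt with this tie-breaking rule has ratio exactly $\frac43$. Our moves correspond to configurations excluded in Zhong's analysis, and Lemma~\ref{lem:inactive} is a path cover version of the counting used there. Leaving a cycle closed until it can be attached to another component is an old device~\cite{PY,BK}. It is also used in~\cite{AN}, from which we take the term \emph{available}. Finally, looking at a pass that makes little progress is a standard argument for streaming matchings~\cite{FKMSZ,McG,KT}.

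\subsection{Notation}

Throughout, $G=(V,E)$ is a simple graph on $n$ vertices and $0<\epsilon<1$. We write $\rho(G)$ for the size of an MPC and $\mu(G)$ for the size of a maximum matching. A \emph{$2$-matching} is a set of edges that meets each vertex at most twice. Every path cover is a $2$-matching.

A \emph{state} is a set $F\subseteq E$ such that each component of $(V,F)$ is a path or a triangle. We call these components \emph{pieces}. A vertex that forms a piece by itself is a \emph{singleton}. A vertex of degree two in a path piece is a \emph{middle point}. All other vertices are \emph{available}: these are the singletons, the end points of paths, and the vertices of triangles. The \emph{value} of $F$ is
\[
 \val(F)=\sum_{\text{pieces }K}\bigl(|V(K)|-1\bigr).
\]
Deleting one edge from each triangle of $F$ leaves a path cover with $\val(F)$ edges.

\section{Technical Overview and Our Contribution}

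The algorithm keeps a state and changes it by local moves. Call an edge \emph{active} if it would cause a move were it to arrive now. Fix an MPC $P$, and let $s$ be the size of the output. We prove three facts.
\begin{enumerate}
 \item The whole run makes at most $5s$ moves (Lemma~\ref{lem:moves}).
 \item At any time, at most $\frac32s$ edges of $P$ are inactive (Lemma~\ref{lem:inactive}).
 \item One move deactivates at most $12$ edges of $P$ (Lemma~\ref{lem:stable}).
\end{enumerate}
Among $T$ passes, one makes at most $5s/T$ moves. Each edge that is active when this pass begins is deactivated during it. Hence $|P|\le\frac32s+60s/T$.

Our contribution is to arrange the local search so that every move needs just \emph{one} edge that is not in memory. A 3-Opt move may need two such edges, and they can lie far apart in the stream. For example, a path $(a,b,c)$ and a singleton $u$ merge into the path $(u,b,a,c)$ if both $ub$ and $ac$ are edges. This is the only improvement of that kind that we need, and storing the triangle $abc$ breaks it into two single-edge moves. The algorithm can therefore act on each edge as it arrives and never has to search for an augmenting path.

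\section{A Simple Semi-Streaming Algorithm for MPC}

In Algorithm~\ref{alg1}, the two ends of an arriving edge may be named $u$ and $v$ in either order, and all choices are arbitrary.

\begin{algorithm}[H]
\caption{Local search for a path cover of $G$.}\label{alg1}
\begin{algorithmic}[1]
\State $F\gets\emptyset$.
\For{each of $T=\lceil40/\epsilon\rceil$ passes and each arriving edge $uv$}
 \State Make one of the following moves, if one applies.
 \State \textbf{Join:} $u$ and $v$ are available and lie in different pieces.
 \Statex \qquad\qquad At each of $u,v$ that lies on a triangle, delete one edge of $F$. Add $uv$ to $F$.
 \State \textbf{Close:} $u$ and $v$ are the end points of a path piece with exactly two edges.
 \Statex \qquad\qquad Add $uv$ to $F$.
 \State \textbf{Split:} $u$ is a singleton, and some edge $vz\in F$ joins two middle points.
 \Statex \qquad\qquad Replace $vz$ by $uv$ in $F$.
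\EndFor
\State \Return $F$ with one edge deleted from each triangle.
\end{algorithmic}
\end{algorithm}

We first check that the output is valid, and count the moves along the way.

\begin{lemma}\label{lem:moves}
The set $F$ is always a state, and its value never decreases. If its final value is $s$, then the output is a path cover with $s$ edges, and at most $5s$ moves are made.
\end{lemma}

\begin{proof}
Consider the potential
\[
 \Phi=3\val(F)+\#\{\text{non-singleton vertices}\}+\#\{\text{triangles}\}.
\]
A Join turns two pieces into one path, so it raises the value by one and destroys at most two triangles. A Close turns a path into a triangle and keeps the value. A Split turns a singleton and a path into two paths with at least one edge each, and keeps the value. No move creates a singleton. Thus $F$ remains a state, and every move raises $\Phi$ by at least one.

Initially $\Phi=0$. A path with $k\ge1$ edges has value $k$ and contributes $4k+1\le5k$ to $\Phi$. A triangle has value $2$ and contributes $10$. So $\Phi\le5s$ at the end.
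\end{proof}

\subsection{Analysis of the Approximation Factor of Algorithm~\ref{alg1}}

An edge of $G$ is \emph{active} in a state if one of the three moves applies to it, and \emph{inactive} otherwise. The edges of the state itself are inactive. Fix any $2$-matching $P$ of $G$.

\begin{lemma}\label{lem:inactive}
In any state $F$, at most $\frac32\val(F)$ edges of $P$ are inactive.
\end{lemma}

\begin{proof}
Give each vertex a label: $0$ for a singleton, $1$ for any other available vertex, $4$ for the middle point of a two-edge path, and $3$ for any other middle point. Each vertex pays its label to every inactive edge of $P$ that meets it. In addition, each piece pays a bonus of $2$ to every inactive edge of $P$ that joins two of its available vertices.

Every inactive edge $uv\in P$ receives at least $4$. Suppose first that one end, say $u$, is a singleton. As Join does not apply, $v$ is a middle point. As Split does not apply, it is the only middle point of its path, so it pays $4$. Now suppose that neither end is a singleton. If one is a middle point, the edge receives at least $3+1$. Otherwise both are available, and they lie in the same piece since Join does not apply. The edge then receives $1+1+2$.

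Every piece pays at most six times its value. Indeed, each vertex pays at most twice, and a two-edge path pays no bonus because Close applies to an edge between its end points. This gives the following bounds.
\begin{center}
\begin{tabular}{lcccc}
\toprule
piece & value & labels paid & bonuses paid & total\\
\midrule
singleton & $0$ & $0$ & $0$ & $0$\\
path with two edges & $2$ & $2(1+4+1)$ & $0$ & $12$\\
path with $k\notin\{0,2\}$ edges & $k$ & $2\bigl(2+3(k-1)\bigr)$ & $2$ & $6k$\\
triangle & $2$ & $2(1+1+1)$ & $6$ & $12$\\
\bottomrule
\end{tabular}
\end{center}
Hence $P$ has at most $6\val(F)/4$ inactive edges.
\end{proof}

\begin{lemma}\label{lem:stable}
A single move turns at most $12$ edges of $P$ from active to inactive.
\end{lemma}

\begin{proof}
In the state before the move, let $X$ consist of the available vertices of the one or two pieces that the move changes. If the move is a Split that deletes $vz$, add $z$ and its two neighbors in $F$ to $X$. The size of $X$ is at most $3+3$ for a Join, $2$ for a Close, and $1+2+3$ for a Split. So at most $12$ edges of $P$ meet $X$. We show that an active edge $ab$ with $a,b\notin X$ stays active.

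An available vertex outside $X$ lies in an unchanged piece. So if Join or Close applied to $ab$, it still does. Otherwise Split applied, say with a singleton $a$ and an edge $bc\in F$ between middle points. Then $a$ is still a singleton. Also, $bc$ is still an edge of $F$ between middle points. This is because a Join can only lengthen the path through $bc$, a Close does not act on that path, and a Split deletes no edge but $vz$ and destroys no middle point but $z$. In the last case $z\notin\{b,c\}$, since $b\notin X$.
\end{proof}

\begin{theorem}\label{thm:ratio}
For every $2$-matching $P$ of $G$, Algorithm~\ref{alg1} returns a path cover with $s\ge\frac23(1-\epsilon)|P|$ edges.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moves}, some pass makes at most $5s/T$ moves. Let $F$ be the state when it begins. Every edge is inactive just after it is processed, because either no move applied to it or it has entered the state. So every edge that is active in $F$ is deactivated by some move of this pass. By Lemma~\ref{lem:stable}, at most $60s/T$ edges of $P$ are active in $F$. By Lemma~\ref{lem:inactive}, at most $\frac32\val(F)\le\frac32s$ are inactive. Therefore
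\[
 |P|\le\Bigl(\frac32+\frac{60}{T}\Bigr)s\le\frac32(1+\epsilon)s,
\]
and the claim follows from $\frac1{1+\epsilon}\ge1-\epsilon$.
\end{proof}

The constant $\frac23$ is tight for this algorithm. For $k\ge3$, stream the edges of a path $(v_0,\dots,v_k)$, then $k-2$ disjoint edges $a_ib_i$ on new vertices, and then the edges $v_ia_i$ and $b_iv_{i+1}$ for $1\le i\le k-2$. The algorithm takes the first $2k-2$ edges, after which no edge is active. The graph has a Hamiltonian path with $3k-4$ edges.

\subsection{Implementation of Algorithm~\ref{alg1} in the Semi-Streaming Model}

Apart from a pass counter, the algorithm stores only $F$, which has at most $n$ edges. It tests and makes a move in $O(n)$ time by walking along the pieces of $u$ and $v$. The order of the stream may change from pass to pass. Taking $P$ to be an MPC in Theorem~\ref{thm:ratio} completes the proof of the main theorem.

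\begin{theorem}\label{main1}
On any $n$-vertex graph $G$, the deterministic Algorithm~\ref{alg1} finds a path cover with at least $\frac23(1-\epsilon)\rho(G)\ge(\frac23-\epsilon)\rho(G)$ edges. It uses $\lceil40/\epsilon\rceil$ passes and $O(n)$ words of memory.
\end{theorem}

\subsection{A Remark on the Two-Matching Algorithm}

This subsection is not used elsewhere. It records that the key lemma behind the algorithm of~\cite{AFM} also has an elementary proof. In view of~\cite[Appendix~B]{AN}, we claim no priority for it. Write $G/M$ for $G$ with the edges of $M$ contracted.

\begin{lemma}[\cite{AFM}]
Every matching $M$ of $G$ satisfies $\mu(G/M)\ge\frac13(\rho(G)-|M|)$.
\end{lemma}

\begin{proof}
Direct each path of an MPC from one end to the other. For each $uv\in M$, delete one arc with tail $u$ or $v$ if there is one, choosing the arc between $u$ and $v$ when it exists. At least $\rho(G)-|M|$ arcs remain. In $G/M$ they form a loopless digraph with out-degrees at most one and in-degrees at most two.

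Any such digraph with at least one arc has an arc that meets at most two others. If some tail has in-degree zero, take the arc leaving it. If not, then since there are as many tails as arcs, the arcs form disjoint cycles and any arc will do. Repeatedly selecting such an arc, and removing it together with the arcs it meets, gives a matching with at least a third of the arcs.
\end{proof}

The algorithm of~\cite{AFM} returns the union of $(1-\epsilon)$-approximate maximum matchings $M_1$ of $G$ and $M_2$ of $G/M_1$. A path cover splits into two matchings, so $|M_1|\ge\frac{1-\epsilon}2\rho(G)$. The lemma then gives $|M_1|+|M_2|\ge\frac23|M_1|+\frac{1-\epsilon}3\rho(G)\ge\frac23(1-\epsilon)\rho(G)$.

\section{\texorpdfstring{$(1,2)$}{(1,2)}-TSP}

Run Algorithm~\ref{alg1} while ignoring the edges of weight two. Then link the resulting paths, singletons included, into a tour in any order. This needs no further pass.

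\begin{theorem}\label{main2}
On any instance of $(1,2)$-TSP with $n\ge3$ vertices, this deterministic algorithm finds a $(\frac43+\epsilon)$-approximate tour. It uses $\lceil40/\epsilon\rceil$ passes and $O(n)$ words of memory.
\end{theorem}

\begin{proof}
The weight-one edges of an optimal tour form a $2$-matching $P$, and the optimal cost is $\mathrm{OPT}=2n-|P|\ge|P|$. By Theorem~\ref{thm:ratio}, our tour costs at most
\[
 2n-\Bigl(\frac23-\epsilon\Bigr)|P|
 =\mathrm{OPT}+\Bigl(\frac13+\epsilon\Bigr)|P|
 \le\Bigl(\frac43+\epsilon\Bigr)\mathrm{OPT}.\qedhere
\]
\end{proof}

\section{Max-TSP}\label{sec:max}

Let $G$ be a complete graph on $n\ge3$ vertices with nonnegative integer edge weights $w$ bounded by $W\ge2$. We use the same subroutine as~\cite{AFM}, in the form quoted there.

\begin{theorem}[Huang and Su {\cite[Theorem~1.3]{HS}}]\label{thm:mwm}
A matching of at least $1-\epsilon$ times the maximum weight can be found deterministically with $\poly(\frac1\epsilon)$ passes and $O(n\log W\cdot\poly(\frac1\epsilon))$ words of memory.
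\end{theorem}

\begin{algorithm}[H]
\caption{The algorithm of Alipour and Nowzari~\cite{AN} for Max-TSP.}\label{alg2}
\begin{algorithmic}[1]
\State Use Theorem~\ref{thm:mwm} to find a matching $A$ in $G$, and then a matching $B$ in $(V,E\setminus A)$.
\State Delete a lightest edge from each cycle of $A\cup B$.
\State \Return any tour $C$ that contains the remaining edges.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main3}
Within the pass and memory bounds of Theorem~\ref{thm:mwm}, Algorithm~\ref{alg2} approximates Max-TSP with a factor of at least $\frac58(1-\frac1n)(1-\epsilon)\ge(\frac7{12}-\frac3{4n})(1-\epsilon)$.
\end{theorem}

\begin{proof}
The second call only has to skip the stored edges of $A$, so the resource bounds hold. Let $P$ be an optimal tour without its lightest edge, so that $w(P)\ge(1-\frac1n)\mathrm{OPT}$. Each of $P$ and $P\setminus A$ splits into two matchings. Hence $w(A)\ge\frac{1-\epsilon}2w(P)$ and $w(B)\ge\frac{1-\epsilon}2(w(P)-w(A))$. The cycles of $A\cup B$ are disjoint and each has at least two edges of $B$, so the deleted edges weigh at most $\frac12w(B)$. Thus
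\[
 w(C)\ge w(A)+\frac12w(B)\ge\frac34w(A)+\frac{1-\epsilon}4w(P)\ge\frac58(1-\epsilon)w(P).\qedhere
\]
\end{proof}

\section{Future Work}

Storing triangles is enough for single-edge moves to reach the factor $\frac23$. We do not know whether a larger family of pieces would reach the factor $\frac57-\epsilon$ of~\cite{AN} in $O(\frac1\epsilon)$ passes. We also leave open whether a weighted version of Algorithm~\ref{alg1} can remove the matching subroutine from Section~\ref{sec:max}. The obstacle is that a Split exchanges one edge for another, which is free only when their weights are equal.

\begin{thebibliography}{99}

\bibitem{AFM} S.~Alipour, E.~Farokhnejad and T.~M\"omke. Improved approximation algorithms for (1,2)-TSP and Max-TSP using path covers in the semi-streaming model. In \emph{STACS}, LIPIcs 327, article 9, 2025. arXiv:2501.04813.

\bibitem{AN} S.~Alipour and A.~Nowzari. Sublinear-time and semi-streaming algorithms for path cover and TSP. arXiv:2610.18701, 2026.

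\bibitem{BRRS} S.~Behnezhad, M.~Roghani, A.~Rubinstein and A.~Saberi. Sublinear algorithms for TSP via path covers. In \emph{ICALP}, LIPIcs 297, article 19, 2024.

\bibitem{BK} P.~Berman and M.~Karpinski. 8/7-approximation algorithm for (1,2)-TSP. In \emph{SODA}, pages 641--648, 2006.

\bibitem{Chen} J.~Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: a unified framework. arXiv:2611.02105, 2026.

\bibitem{FKMSZ} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri and J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoretical Computer Science}, 348:207--216, 2005.

\bibitem{FMU} M.~Fischer, S.~Mitrovi\'c and J.~Uitto. Deterministic $(1+\varepsilon)$-approximate maximum matching with $\poly(1/\varepsilon)$ passes in the semi-streaming model and beyond. In \emph{STOC}, 2022. arXiv:2106.04179.

\bibitem{HS} S.-E.~Huang and H.-H.~Su. $(1-\epsilon)$-approximate maximum weighted matching in $\poly(1/\epsilon,\log n)$ time in the distributed and parallel settings. In \emph{PODC}, 2023.

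\bibitem{KT} S.~Kale and S.~Tirodkar. Maximum matching in two, three, and a few more passes over graph streams. In \emph{APPROX}, 2017. arXiv:1702.02559.

\bibitem{McG} A.~McGregor. Finding graph matchings in data streams. In \emph{APPROX}, pages 170--181, 2005.

\bibitem{MMSS} S.~Mitrovi\'c, A.~Mukherjee, P.~Sankowski and W.-H.~Sheu. Faster semi-streaming matchings via alternating trees. In \emph{ICALP}, LIPIcs 334, article 119, 2025.

\bibitem{PY} C.~H.~Papadimitriou and M.~Yannakakis. The traveling salesman problem with distances one and two. \emph{Mathematics of Operations Research}, 18:1--11, 1993.

\bibitem{Zhong} X.~Zhong. On the approximation ratio of the 3-Opt algorithm for the (1,2)-TSP. \emph{Operations Research Letters}, 49, 2021. arXiv:2103.00504.

\end{thebibliography}
\end{document}
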